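\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[subsubsection]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[subsubsection]{Remark}
\newtheorem{example}[subsubsection]{Example}
\newcommand{\point}[1][]{\subsubsection{#1}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Ks}{K^{s}}
\newcommand{\fa}{\mathfrak{a}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\dist}{dist}

\title{Lie's third theorem in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 22E20, 14L05; Secondary 11S15, 11S31}
\keywords{Formal groups, ultrametric Lie groups, convergence, ramification}

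\begin{document}
\begin{abstract}
We ask which formal groups over a complete valued field $K$ of characteristic
$p$ come from Lie groups. For every $K$ there is a two-dimensional formal group
that does not. All commutative formal groups do if and only if $K$ is perfect.
Over $k((t))$, with $k$ perfect, a one-dimensional formal group of height $h$
does exactly when its Galois representation modulo $p^n$ has ramification breaks
of size $O(p^{hn})$, and a similar criterion holds for isoclinic groups of any
dimension. As a consequence, we classify the one-dimensional Lie groups over $K$
up to local isomorphism.
\end{abstract}
\maketitle

\section*{Introduction}
We consider analytic Lie groups over a field $K$ that is complete for a
non-trivial absolute value. Expanding the multiplication of such a group at the
identity gives a formal group, and our aim is to decide which formal groups are
obtained in this way.

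In characteristic $0$ all of them are. A formal group is then determined by its
Lie algebra, and in suitable coordinates it is given by the Campbell--Hausdorff
series, which converges. This is Lie's third theorem, as presented
in~\cite{LALG} and~\cite{Bourbaki}. In characteristic $p$ the Lie algebra retains
too little information, and since the work of Dieudonn\'e~\cite{Dieudonne} its
place has been taken by the formal group. The analogue of Lie's theorem is
therefore the statement that every formal group law can be made convergent by a
formal change of coordinates. The classical proof gives nothing here, and the
structure theory of Dieudonn\'e, Lazard~\cite{Lazard} and Manin~\cite{Manin}
does not involve an absolute value. We have not found the question settled in the
literature, even in dimension one.

The answers are in~\S\ref{sec:main}. The statement fails over every $K$ of
characteristic $p$, for a two-dimensional group that cannot be made convergent
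over any valued extension either (Theorem~\ref{thm:general}). For commutative
groups it holds if and only if $K$ is perfect (Theorem~\ref{thm:comm}). When
$K=k((t))$ with $k$ perfect, which includes all local fields of characteristic
$p$, we find the exact obstruction for groups with a single slope: the wild
ramification of the associated Galois representation must not grow faster than an
explicit rate (Theorem~\ref{thm:ram}). This leads to a list of all
one-dimensional Lie groups, up to local isomorphism (Theorem~\ref{thm:dimone}).

To explain the method, let $F$ be a one-dimensional formal group of finite
height. Over the separable closure $\Ks$ it becomes isomorphic to a law with
coefficients in a finite field, and such a law certainly converges. The issue is
whether convergence descends to $K$. The descent datum is a power series $\rho$
with coefficients in $\Ks\otimes_K\Ks$. Viewed as functions on the Galois group,
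these coefficients take values in a finite field, so they have supremum norm at
most $1$. Their norm as \emph{tensors} may be much larger, and it is this norm
that matters. In~\S\ref{sec:conv} we show that convergence descends whenever
$\rho$ converges for the tensor norm. In~\S\ref{sec:frob} we prove the converse,
using the Frobenius map, and estimate the tensor norm in terms of ramification.

The closest earlier results concern laws over $k[[t]]$ whose reduction has finite
height. The ramification of their generic fibres was computed by
Igusa~\cite{Igusa} for elliptic curves, and studied in general by
Gross~\cite{Gross}, Chai~\cite{Chai} and Phillips~\cite{Phillips}. We allow any
reduction, and we also go in the opposite direction, from a bound on ramification
to an integral law. Growth conditions on ramification breaks appear, for other
purposes, in the work of Kosters and Wan~\cite{KW} and of
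Kramer-Miller~\cite{KM}. A different failure of Lie theory in characteristic $p$
was found by Gl\"ockner~\cite{Glockner}, who constructed smooth Lie groups with
no compatible analytic structure.

We do not obtain a criterion for every formal group. The cases that remain are
described in~\S\ref{sec:questions}.

\subsection*{Conventions}
From now on $K$ has characteristic $p>0$. Its absolute value is extended to
$\Ks$, its valuation ring is $\OO_K$, and $G_K=\Gal(\Ks/K)$.

A \emph{formal group} is a formal group law $F(x,y)$ of some finite dimension
$d$, so $x$ and $y$ are $d$-tuples. A \emph{coordinate change} is a $d$-tuple $f$
of power series in $x$, with no constant term and with invertible linear part. It
acts by $(f\cdot F)(x,y)=f(F(f^{-1}(x),f^{-1}(y)))$. If $q$ is a power of $p$,
then $x^q=(x_1^q,\dots,x_d^q)$, and $f^{(q)}$ is obtained from $f$ by raising the
coefficients to the power $q$. Thus $f(x)^q=f^{(q)}(x^q)$.

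\section{Convergent Group Laws}\label{sec:conv}
This section gives two ways of passing convergence from one formal group to
another: along an isogeny (Proposition~\ref{prp:isog}), and down a field
extension (Proposition~\ref{prp:descent}).

\subsection{Convergent series}
Let $B$ be a commutative ring with an ultrametric submultiplicative seminorm. A
series $\sum c_\alpha x^\alpha$ over $B$ is \emph{convergent} if there is a
constant $C$ with $\|c_\alpha\|\le C^{|\alpha|}$ for all $\alpha\ne0$. By the
ultrametric inequality, a composition of convergent series without constant term
is convergent.

\point\label{pt:scale}
Let $f$ be a convergent coordinate change over a valued extension of $K$, whose
linear part is the identity. For small $\varpi\in K^\times$, the series
$\varpi^{-1}f(\varpi x)$ has integral coefficients, and hence so does its
inverse. It follows that the inverse of any convergent coordinate change is
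convergent. In the same way, a convergent group law has integral coefficients
after rescaling. In particular, its inversion, commutator and power maps are
convergent.

\begin{defn}
A formal group $F$ over $K$ is \emph{analytic} if $\phi\cdot F$ is convergent for
some coordinate change $\phi$ over $K$.
\end{defn}

Equivalently, $F$ is isomorphic to a law with coefficients in $\OO_K$. Such a law
makes the open unit polydisc a Lie group. Hence $F$ is analytic precisely when it
is the formal group of a Lie group, and local isomorphism classes of Lie groups
correspond to convergent laws up to convergent coordinate change
(\cite[Part~II, Ch.~IV]{LALG}).

\subsection{Isogenies}
Let $K\{x\}$ be the ring of convergent series over $K$. We use two standard
consequences of the Weierstrass theorems (\cite[Ch.~I--II]{GR}). The ring
$K\{x\}$ is Noetherian and local, with completion $K[[x]]$. If $\pi$ is a tuple
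of convergent series without constant term, and $K[[x]]/(\pi)$ is finite
dimensional, then $K\{x\}$ is a finite module over $K\{y\}$ via
$y\mapsto\pi(x)$.

\begin{lemma}\label{lem:finite}
Let $\pi$ be a $d$-tuple as above, in $d$ variables. If $\Phi\in K[[y]]$ and
$\Phi\circ\pi$ is convergent, then $\Phi$ is convergent.
\end{lemma}
\begin{proof}
The map $K[[y]]\to K[[x]]$ is finite, and so injective by dimension. The
$K\{y\}$-module $K\{x\}/K\{y\}$ is finite, so it embeds in its completion
$K[[x]]/K[[y]]$.
\end{proof}

An \emph{isogeny} $\pi:\Gamma\to F$ is a homomorphism between formal groups of
the same dimension such that $K[[x]]/(\pi)$ is finite dimensional.

\begin{prop}\label{prp:isog}
If $\pi:\Gamma\to F$ is an isogeny over $K$ and $\Gamma$ is analytic, then $F$ is
analytic.
\end{prop}
\begin{proof}
We may assume that $\Gamma$ is convergent. Let $S=K[[\pi(x)]]$, and let
$N=K[[z]]/(\pi(z))$ be the algebra of the kernel. The ring $K[[x]]$ is finite
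over $S$, and free because both rings are regular. The substitution
$x'=\Gamma(x,z)$ identifies $K[[x]]\otimes_SK[[x']]$ with $K[[x]]\otimes_KN$. By
faithfully flat descent, $S$ is the kernel of
\[
 \Delta:K[[x]]\to K[[x]]\otimes_KN,\qquad
 \Delta(\Phi)=\Phi(\Gamma(x,z))-\Phi(x).
\]
Choose a power $q$ of $p$ such that the $q$-th power of the maximal ideal of $N$
is zero. Then $\Gamma(x,z)^q=x^q$, so $\Delta$ is linear over $K[[x^q]]$, and
$K[[x^q]]\subseteq S$.

Since $\Gamma$ converges, $\Delta$ restricts to a map
$K\{x\}\to K\{x\}\otimes_KN$ of finite free $K\{x^q\}$-modules, and it is the
completion of this restriction. Completion is exact, so $S$ is generated over
$K[[x^q]]$ by $S\cap K\{x\}$. Write each $\pi_i$ in terms of such generators, and
truncate the coefficients to polynomials in $x^q$. This gives convergent elements
of $S$ that agree with the $\pi_i$ modulo the square of the maximal ideal of $S$.
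They have the form $\phi\circ\pi$ for a coordinate change $\phi$.

Replacing $F$ by $\phi\cdot F$, we may therefore assume that $\pi$ converges. Now
$F(\pi(x),\pi(x'))=\pi(\Gamma(x,x'))$ is convergent, and
Lemma~\ref{lem:finite}, applied to $\pi\times\pi$, shows that $F$ is convergent.
\end{proof}

\subsection{Descent}
We need the usual substitute for the Hahn--Banach theorem.

\begin{lemma}\label{lem:proj}
Let $V\subseteq\Ks$ be a $K$-subspace of at most countable dimension, and let
$W\subseteq V$ be finite dimensional. There is a $K$-linear projection
$\lambda:V\to W$ with $|\lambda(v)|\le2|v|$ for all $v$.
\end{lemma}
\begin{proof}
Suppose first that $W$ has codimension one, and let $\epsilon>0$. Since $K$ is
complete, $W$ is closed, so there is $v\notin W$ with
$|v|\le(1+\epsilon)\dist(v,W)$. For $w\in W$ and $c\in K$ we have
$|cv|\le(1+\epsilon)|w+cv|$, and hence $|w|\le(1+\epsilon)|w+cv|$. So the
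projection along $v$ has norm at most $1+\epsilon$. In general we add one
dimension at a time, with $\prod(1+\epsilon_i)\le2$.
\end{proof}

\point[The tensor norm]
We give the ring $B=\Ks\otimes_K\Ks$ the seminorm
\[
 \|z\|=\inf\Bigl\{\max_i|a_i||b_i|\;:\;z=\sum_i a_i\otimes b_i\Bigr\}.
\]
It is ultrametric and submultiplicative. By Galois theory, $B$ is the ring of
locally constant functions $G_K\to\Ks$, where $a\otimes b$ is the function
$\sigma\mapsto a\,\sigma(b)$. The norm of such a function will always mean the
tensor norm.

To a coordinate change $f$ over $\Ks$ we attach the coordinate change
\[
 \rho_f=(f\otimes1)\circ(1\otimes f^{-1})
\]
over $B$. Its value at $\sigma$ is $\rho_f(\sigma)=f\circ\sigma(f)^{-1}$. It does
not change when $f$ is replaced by $f\circ\phi$ with $\phi$ defined over $K$.

\begin{prop}\label{prp:descent}
Let $F$ be a formal group over $K$, and $f$ a coordinate change over $\Ks$. If
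$f\cdot F$ and $\rho_f$ are convergent, then $F$ is analytic.
\end{prop}
\begin{proof}
Let $c$ be the linear part of $f$, and write $c^{-1}f=\sum f_\alpha x^\alpha$.
The series
\[
 \rho'=(c^{-1}\otimes1)\,\rho_f=\sum_\alpha f_\alpha\otimes(f^{-1}(x))^\alpha
\]
is convergent. So, for some $C$, each of its coefficients in degree $n$ can be
written as $\sum a_i\otimes b_i$ with $|a_i||b_i|\le C^n$. Let $V$ be spanned by
$1$, the entries of the $f_\alpha$, and all the $a_i$ that occur. Let
$\lambda:V\to K$ be given by Lemma~\ref{lem:proj}.

The series $\phi=\sum\lambda(f_\alpha)x^\alpha$ is defined over $K$, and its
linear part is the identity. We have
$\phi\circ f^{-1}=(\lambda\otimes1)(\rho')$, and the coefficients of this series
in degree $n$ have absolute value at most $2C^n$. Hence $\phi\circ f^{-1}$ is a
convergent coordinate change, and
$\phi\cdot F=(\phi\circ f^{-1})\cdot(f\cdot F)$ is convergent.
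\end{proof}

\section{Formal Groups with a Single Slope}\label{sec:frob}
We now single out a class of formal groups for which the condition in
Proposition~\ref{prp:descent} is also necessary
(Proposition~\ref{prp:criterion}). We then estimate the norms that occur in it.

\subsection{Trivialisations}
\begin{defn}
Let $a\ge1$, and let $q>1$ be a power of $p$. A commutative formal group $F$ over
$K$ is \emph{pure} of type $(a,q)$ if $[p^a]_F(x)=g(x^q)$ for a coordinate change
$g$. A \emph{trivialisation} of $F$ is a coordinate change $f$ over $\Ks$ such
that
\begin{equation}\label{eq:triv}
 f\circ g=f^{(q)}.
\end{equation}
\end{defn}

Equation~\eqref{eq:triv} says that $\Gamma=f\cdot F$ satisfies
$[p^a]_\Gamma(x)=x^q$. If $\phi$ is a coordinate change over $K$, then
$\phi\cdot F$ is again pure, with $g$ replaced by
$\phi\circ g\circ(\phi^{(q)})^{-1}$, and $f\circ\phi^{-1}$ is a trivialisation of
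it. In the language of~\cite{Zink2}, pure groups are the connected $p$-divisible
groups that are isoclinic and completely slope divisible.

\begin{example}
A one-dimensional formal group of finite height $h$ is pure of type $(1,p^h)$.
\end{example}

The next two lemmas are standard; compare~\cite{Hazewinkel} in dimension one.

\begin{lemma}\label{lem:triv}
Every pure group $F$ has a trivialisation. For any trivialisation $f$, the law
$\Gamma=f\cdot F$ and all the series $\rho_f(\sigma)$ have coefficients in
$\FF_q$.
\end{lemma}
\begin{proof}
Write $f_n$ and $g_n$ for the homogeneous parts of degree $n$. In degree one,
\eqref{eq:triv} reads $f_1g_1=f_1^{(q)}$. By Lang's theorem this has an
invertible solution, which is defined over $\Ks$ since the equation is \'etale.
In degree $n>1$, the equation prescribes $f_n\circ g_1-f_n^{(q)}$ in terms of
$f_1,\dots,f_{n-1}$. The map $f_n\mapsto f_n\circ g_1-f_n^{(q)}$ is an \'etale
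endomorphism of a vector group, so it is surjective on $\Ks$-points.

Since $x^q$ is an endomorphism of $\Gamma$, we have $\Gamma^{(q)}=\Gamma$.
Finally, $\sigma(f)$ also satisfies~\eqref{eq:triv}, so
$\rho_f(\sigma)^{(q)}=f\circ g\circ g^{-1}\circ\sigma(f)^{-1}=\rho_f(\sigma)$.
\end{proof}

\begin{lemma}\label{lem:twist}
Let $\Gamma$ be a commutative formal group over $\FF_p$ with
$[p^a]_\Gamma(x)=x^q$. Let $\rho$ be a continuous cocycle on $G_K$ with values in
the profinite group of automorphisms of $\Gamma$ over $\FF_q$. Then there are a
pure group $F$ over $K$ and a trivialisation $f$ with $f\cdot F=\Gamma$ and
$\rho_f=\rho$. The group $F$ is determined by $\rho$ up to isomorphism over $K$.
\end{lemma}
\begin{proof}
View $\rho$ as a cocycle with values in the group of all coordinate changes over
$\Ks$. By Hilbert's Theorem 90 it is cohomologous to a cocycle with trivial
linear part. If a cocycle is trivial in degrees less than $n$, where $n\ge2$, its
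part of degree $n$ is a cocycle in a vector group, and so can be removed by a
coordinate change that is trivial in degrees less than $n$. The product of these
changes stabilises in each degree, and gives $f$ with $\rho_f=\rho$. The law
$F=f^{-1}\cdot\Gamma$ is then fixed by $G_K$. If also $\rho_{f'}=\rho$, then
$f^{-1}\circ f'$ is fixed by $G_K$, which gives uniqueness.
\end{proof}

\begin{lemma}\label{lem:trivconv}
Every trivialisation of a convergent pure group is convergent.
\end{lemma}
\begin{proof}
The series $[p^a]_F$ is convergent, hence so is $g$. Rescaling the coordinates
replaces $g(y)$ by $\varpi^{-1}g(\varpi^qy)$, which has integral coefficients for
small $\varpi$, because $q>1$. So we may assume that $g$ is integral. Let $M_n$
be the largest absolute value of a coefficient of $f$ in degree at most $n$.
By~\eqref{eq:triv}, $M_n^q\le M_n$. Hence $M_n\le1$.
\end{proof}

\begin{prop}\label{prp:criterion}
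Let $f$ be a trivialisation of a pure group $F$. Then $F$ is analytic if and only
if $\rho_f$ is convergent.
\end{prop}
\begin{proof}
The law $f\cdot F$ is convergent by Lemma~\ref{lem:triv}, so the condition is
sufficient by Proposition~\ref{prp:descent}. Conversely, suppose that
$\phi\cdot F$ is convergent, with $\phi$ over $K$. By Lemma~\ref{lem:trivconv},
$f'=f\circ\phi^{-1}$ is convergent, and so is its inverse. Hence
$\rho_f=\rho_{f'}$ is a composition of two convergent series over $B$.
\end{proof}

\subsection{Norms of functions on the Galois group}
By Lemma~\ref{lem:triv}, the coefficients of $\rho_f$ are functions with values
in $\FF_q$. Over a perfect field such functions are small. The argument is the
familiar one behind almost purity in characteristic $p$ (see~\cite{Almost}).

\begin{lemma}\label{lem:perfect}
If $K$ is perfect and $z\in B$ takes values in $\FF_q$, then $\|z\|\le1$.
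\end{lemma}
\begin{proof}
Write $z=\sum a_i\otimes b_i$. The field $\Ks$ is perfect, so we may form
$z_n=\sum a_i^{1/q^n}\otimes b_i^{1/q^n}$. Then $z_n^{q^n}=z=z^{q^n}$, and $B$ is
reduced, so $z_n=z$. Hence $\|z\|\le\max_i(|a_i||b_i|)^{1/q^n}$ for every $n$.
\end{proof}

\begin{lemma}\label{lem:imperfect}
If $K$ is not perfect, there are continuous homomorphisms $\alpha:G_K\to\FF_p$ of
arbitrarily large norm.
\end{lemma}
\begin{proof}
Let $b\in K\setminus K^p$. The field $K^p$ is complete, so
$\delta=\dist(b,K^p)>0$. For $s\in K$, let $\theta^p-\theta=bs^p$, and let
$\alpha=1\otimes\theta-\theta\otimes1$. This is the homomorphism
$\sigma\mapsto\sigma(\theta)-\theta$.

When $|s|$ is large, $|\theta|=|b|^{1/p}|s|<\delta|s|^p$. So for every $c\in K$,
\[
 |\theta-c|^p=|bs^p-c^p+\theta|\ge\delta|s|^p .
\]
Now let $\alpha=\sum a_i\otimes b_i$, and let $\lambda$ be a projection to $K$, as
in Lemma~\ref{lem:proj}, from the span of $1$, $\theta$ and the $a_i$. Applying
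$\lambda\otimes1$ gives $\theta-\lambda(\theta)=\sum\lambda(a_i)b_i$. It follows
that $2\|\alpha\|\ge\delta^{1/p}|s|$.
\end{proof}

\point[Laurent series]
Assume that $K=k((t))$ with $k$ perfect. Let $L/K$ be a finite Galois extension,
with group $G$ and ramification index $e$. We use the ramification groups $G_i$
and $G^v$ as in~\cite[Ch.~IV]{LF}. If $L/K$ is ramified, let $m$ and $u$ be the
largest breaks in the lower and upper numberings; otherwise, put $m=u=0$. Then
\begin{equation}\label{eq:herbrand}
 u=\frac1e\sum_{i=1}^m|G_i|,\qquad \frac me=\int_0^u\frac{dv}{|G^v|}.
\end{equation}

\begin{lemma}\label{lem:ram}
Let $z\in L\otimes_KL$, viewed as a function on $G$.
\begin{enumerate}
\item If $z$ takes values in $\OO_L$, then $\|z\|\le|t|^{-u-1}$.
\item If $\sigma\in G_m$, then $|z(\sigma)-z(1)|\le2\,|t|^{m/e-1}\,\|z\|$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $(b_i)$ be a basis of $\OO_L$ over $\OO_K$, and $(b_i^*)$ the dual basis
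for the trace form. For $\tau\in G$, the element
$\sum_i\tau(b_i^*)\otimes b_i$ is the indicator function of $\tau$. The $b_i^*$
lie in the inverse different, and the $t$-adic valuation of the different is
$\frac1e\sum_{i\ge0}(|G_i|-1)\le u+1$. So each indicator function has norm at
most $|t|^{-u-1}$, and $z$ is an $\OO_L$-linear combination of them.

(2) Let $C>\|z\|$, and write $z=\sum a_i\otimes b_i$ with $|a_i||b_i|\le C$.
Apply to the second factor a projection onto $L$ from Lemma~\ref{lem:proj}. We
obtain such an expression with $b_i\in L$ and $|a_i||b_i|\le2C$. Dropping zero
terms and moving powers of $t$ across, we may assume that $|t|<|b_i|\le1$, so
that $|a_i|\le2C|t|^{-1}$. By the definition of $G_m$,
$|\sigma(b_i)-b_i|\le|t|^{m/e}$. Since
$z(\sigma)-z(1)=\sum a_i(\sigma(b_i)-b_i)$, the claim follows.
\end{proof}

\section{Lie Groups}\label{sec:main}
We can now prove the results announced in the introduction, going from the widest
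class of formal groups to the narrowest.

\subsection{Arbitrary formal groups}
\begin{theorem}\label{thm:general}
There is a two-dimensional formal group over $K$ that is not isomorphic to a
convergent law over any valued extension of $K$.
\end{theorem}
\begin{proof}
Choose $c_j\in K$ with $|c_j|\ge j^{p^j}$, and let
$h(y)=\sum_{j\ge2}c_jy^{p^j}$. This series is additive and is not convergent.
Since $xy^p+x^ph(y)$ is biadditive,
\[
 F\bigl((x,z),(y,w)\bigr)=\bigl(x+y,\ z+w+xy^p+x^ph(y)\bigr)
\]
is a group law. The commutator of $(x,z)$ and $(y,w)$ is $(0,\gamma(x,y))$, where
\[
 \gamma(x,y)=xy^p+x^p\bigl(h(y)-y\bigr)-h(x)y^p .
\]

Suppose that $\phi\cdot F$ is convergent. Let $\xi$ be the first component of
$\phi^{-1}$, and let $\psi(z)=\sum\psi_nz^n$ be a component of $\phi(0,z)$ with
$\psi_1\ne0$. The series
\[
 \Psi(u,v)=\psi\bigl(\gamma(\xi(u),\xi(v))\bigr)
\]
is a component of the commutator of $\phi\cdot F$, so it is convergent.

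Choose a vector $u_0$ such that $a(s)=\xi(su_0)$ has $a'(0)\ne0$. The coefficient
of $s$ in $\Psi(su_0,v)$ is $\psi_1a'(0)\,\xi(v)^p$. So $\xi^p$ is convergent,
and hence so are $\xi$, $a$ and the compositional inverse $a^{-1}$. It follows
that
\[
 \psi(\gamma(x,y))=\Psi\bigl(a^{-1}(x)u_0,\,a^{-1}(y)u_0\bigr)
\]
is convergent. The coefficient of $x^p$ in this series is
$\psi_1(h(y)-y)+\psi_py^{p^2}$. So $h$ is convergent, a contradiction.
\end{proof}

The dimension cannot be lowered. By~\cite{Lazard}, a one-dimensional formal group
over a field is commutative, and over an algebraic closure it is isomorphic to a
law with coefficients in $\FF_p$.

\subsection{Commutative formal groups}
\point\label{pt:structure}
We use the following form of the classification up to isogeny
(\cite[Ch.~II]{Manin}, \cite[Ch.~V--VI]{Zink1}). If $F$ is a commutative formal
group over a perfect field, there is an isogeny $F_1\times\dots\times F_r\to F$
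over that field, in which each $F_i$ is either the formal group of Witt vectors of
some finite length, or pure. This combines the splitting into a unipotent and a
$p$-divisible part with the slope decomposition of the latter.

\begin{theorem}\label{thm:comm}
The following are equivalent.
\begin{enumerate}
\item $K$ is perfect.
\item Every commutative formal group over $K$ is analytic.
\item Every one-dimensional formal group of height one over $K$ is analytic.
\end{enumerate}
\end{theorem}
\begin{proof}
Assume (1). Pure groups are analytic by Lemmas~\ref{lem:triv}
and~\ref{lem:perfect} and Proposition~\ref{prp:criterion}. The Witt groups are
given by polynomials. So (2) follows from~\ref{pt:structure} and
Proposition~\ref{prp:isog}. Clearly (2) implies (3).

Assume that $K$ is not perfect. The multiplicative law $x+y+xy$ satisfies
$[p](x)=x^p$. By Lemma~\ref{lem:twist}, each continuous character
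$\chi:G_K\to\ZZ_p^\times$ gives a formal group $F_\chi$ of height one, with a
trivialisation $f$ such that $\rho_f(\sigma)=(1+x)^{\chi(\sigma)}-1$. Let
$z_j(\chi)\in B$ be the coefficient of $x^{p^j}$ in $\rho_f$. By Lucas' theorem,
its value at $\sigma$ is the digit of $p^j$ in the $p$-adic expansion of
$\chi(\sigma)$. By Proposition~\ref{prp:criterion}, it is enough to find $\chi$
with
\begin{equation}\label{eq:large}
 \|z_j(\chi)\|\ge j^{p^j}\qquad\text{for all }j\ge2 .
\end{equation}

We define characters $\chi_j:G_K\to1+p^2\ZZ_p$ for $j\ge2$, starting with
$\chi_2=1$. Given $\chi_j$, use Lemma~\ref{lem:imperfect} to choose
$\alpha:G_K\to\FF_p$ with $\|\alpha\|\ge j^{p^j}$. By Artin--Schreier--Witt
theory, $\alpha$ lifts to a continuous homomorphism $\tilde\alpha:G_K\to\ZZ_p$.
Let $\chi'=\chi_j\cdot(1+p^j)^{\tilde\alpha}$. Then
$\chi'\equiv\chi_j+p^j\alpha$ modulo $p^{j+1}$, so
$z_j(\chi')-z_j(\chi_j)=\alpha$. We may therefore choose
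$\chi_{j+1}\in\{\chi_j,\chi'\}$ with $\|z_j(\chi_{j+1})\|\ge j^{p^j}$.

Since $\chi_{j+1}\equiv\chi_j$ modulo $p^j$, the $\chi_j$ converge uniformly to a
character $\chi$, and $\chi\equiv\chi_{j+1}$ modulo $p^{j+1}$. Hence
$z_j(\chi)=z_j(\chi_{j+1})$, and~\eqref{eq:large} holds.
\end{proof}

\subsection{The ramification criterion}
In this subsection $K=k((t))$, with $k$ perfect.

\point\label{pt:breaks}
Let $F$ be pure of type $(a,q)$, let $f$ be a trivialisation, and let
$\Gamma=f\cdot F$. Since $\Gamma$ is $p$-divisible, its endomorphism ring
$E=\End(\Gamma)$ is a finitely generated $\ZZ_p$-module. On the subgroup of $G_K$
that fixes $\FF_q$, and in particular on the inertia group, $\rho_f$ is a
homomorphism to $E^\times$. For $n\ge1$ we put
\[
 u_n=\inf\bigl\{u\ge0\;:\;\rho_f(G_K^v)\subseteq1+p^{an}E\text{ for all }v>u\bigr\}.
\]

\begin{theorem}\label{thm:ram}
A pure group of type $(a,q)$ over $k((t))$ is analytic if and only if
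$u_n=O(q^n)$.
\end{theorem}
\begin{proof}
Let $\fa_n=(x_1^{q^n},\dots,x_d^{q^n})$. This ideal is preserved by all
coordinate changes, so they can be composed and inverted modulo $\fa_n$. Let
$L_n$ be generated over $K$ by $\FF_q$ and the coefficients of $f$ modulo
$\fa_n$. It is a finite extension, and it is Galois because
$\sigma(f)=\rho_f(\sigma)^{-1}\circ f$. The coefficients of $\rho_f$ modulo
$\fa_n$ lie in $L_n\otimes_KL_n$.

An element $\sigma$ that fixes $\FF_q$ fixes $L_n$ exactly when
$\rho_f(\sigma)\equiv x$ modulo $\fa_n$. Since $\fa_n$ defines the kernel of
$[p^{an}]_\Gamma$, this means that $\rho_f(\sigma)\in1+p^{an}E$. Hence $u_n$ is
the largest upper break of $L_n/K$, and
\[
 [L_{n+1}:L_n]\le M,\qquad\text{where }M=|E/p^aE| .
\]

Suppose that $u_n\le cq^n$ for all $n$. Let $z$ be a coefficient of $\rho_f$ in
degree $r$, and choose $n$ with $q^{n-1}\le r<q^n$. Then $z$ lies in
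$L_n\otimes_KL_n$ and takes values in $\FF_q$. By Lemma~\ref{lem:ram}(1),
$\|z\|\le|t|^{-cqr-1}$. So $\rho_f$ is convergent, and $F$ is analytic by
Proposition~\ref{prp:criterion}.

Conversely, suppose that $F$ is analytic. By the same proposition there is
$C\ge1$ such that the coefficients of $\rho_f$ in degree $r$ have norm at most
$C^r$. Consider an $n$ with $u_{n+1}>u_n$, and let $G$, $e$ and $m$ refer to
$L_{n+1}/K$. For $v>u_n$ the group $G^v$ fixes $L_n$, so it has order at most
$M$. By~\eqref{eq:herbrand},
\begin{equation}\label{eq:gap}
 u_{n+1}-u_n\le M\,\frac me .
\end{equation}
Take $\sigma\ne1$ in $G_m$. It fixes $\FF_q$ but not $L_{n+1}$, so some
coefficient $z$ of $\rho_f$ modulo $\fa_{n+1}$ has $z(\sigma)\ne z(1)$. Both
values lie in $\FF_q$, and the degree of this coefficient is less than
$dq^{n+1}$. Lemma~\ref{lem:ram}(2) gives
\[
 1=|z(\sigma)-z(1)|\le2\,|t|^{m/e-1}\,C^{dq^{n+1}} .
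\]
Thus $m/e=O(q^n)$, with a constant independent of $n$. By~\eqref{eq:gap},
$u_{n+1}-u_n=O(q^n)$, and summing over $n$ gives $u_n=O(q^n)$.
\end{proof}

\begin{remark}
Over any field of characteristic $p$, an isoclinic connected $p$-divisible group
is isogenous to a pure one (\cite{Zink2}). Isogenous $p$-divisible groups admit
isogenies in both directions, so by Proposition~\ref{prp:isog} one is analytic if
and only if the other is. The theorem therefore decides the question for all
isoclinic groups over $k((t))$.
\end{remark}

\begin{example}
Let $m_0,m_1,\dots$ be positive integers prime to $p$, with $m_{j+1}>pm_j$. The
Witt vector $(t^{-m_0},t^{-m_1},\dots)$ defines a homomorphism
$\alpha:G_K\to\ZZ_p$, whose reduction modulo $p^{j+1}$ has largest upper break
$m_j$ (see~\cite{KW}). For the group $F_\chi$ with $\chi=(1+p^2)^\alpha$, we get
$u_n=m_{n-3}$ for $n\ge3$. So $F_\chi$ is analytic if and only if $m_j/p^j$ is
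bounded. It is analytic for $m_j=1+p+\dots+p^j$, and it is not for
$m_j=p^{2j+1}+1$.
\end{example}

\subsection{Dimension one}
We return to an arbitrary $K$. For $h\ge1$, let $\Gamma_h$ be a one-dimensional
law over $\FF_p$ with $[p](x)=x^{p^h}$. Every one-dimensional formal group of
height $h$ is isomorphic to $\Gamma_h$ over $\Ks$. The endomorphisms of
$\Gamma_h$ are defined over $\FF_{p^h}$, and form the maximal order $E_h$ in the
central division algebra of invariant $1/h$ over $\mathbb{Q}_p$
(\cite{Lazard,Hazewinkel}).

A continuous cocycle $G_K\to E_h^\times$ is a power series over $B$, so it makes
sense to ask whether it is convergent. This depends only on its cohomology class,
since series over $\FF_{p^h}$ are convergent.

\begin{theorem}\label{thm:dimone}
Up to local isomorphism, the one-dimensional Lie groups over $K$ are the additive
group and, for each $h\ge1$, exactly one group for each convergent class in
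$H^1(G_K,E_h^\times)$. If $K$ is perfect, every class is convergent. If
$K=k((t))$ with $k$ perfect, a class is convergent if and only if its breaks
satisfy $u_n=O(p^{hn})$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:twist}, isomorphism classes of formal groups of height $h$ over
$K$ correspond to classes in $H^1(G_K,E_h^\times)$. By
Proposition~\ref{prp:criterion}, the analytic ones correspond to the convergent
classes. The last two assertions are Lemma~\ref{lem:perfect} and
Theorem~\ref{thm:ram}.

Next, let $F$ and $\phi\cdot F$ be convergent laws of height $h$, with $\phi$
over $K$, and let $f$ be a trivialisation of $\phi\cdot F$. Then $f\circ\phi$ is
a trivialisation of $F$. Both are convergent by Lemma~\ref{lem:trivconv}, so
$\phi$ is convergent. Hence the two Lie groups are locally isomorphic.

It remains to treat a convergent law $F$ with $[p]_F=0$. By~\ref{pt:scale}, we
may assume that it is defined over $\OO_K$. We recall Lazard's argument
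(\cite{Lazard}) that it is then isomorphic to $x+y$ over $\OO_K$. If $F$ agrees
with $x+y$ in degrees less than $n$, its part of degree $n$ is $cC_n$, where
$c\in\OO_K$ and $C_n$ is $(x+y)^n-x^n-y^n$ divided by its content. If $n$ is a
power of $p$, the coefficient of $x^n$ in $[p]_F$ is $-c$, so $c=0$. Otherwise the
content is prime to $p$, and the term is removed by a coordinate change $x+c'x^n$
with $c'\in\OO_K$. The product of these changes has coefficients in $\OO_K$, so
it is convergent.
\end{proof}

\section{Remaining Questions}\label{sec:questions}

\subsection{Several slopes}
Over an imperfect field, Theorem~\ref{thm:comm} shows that some commutative
groups are not analytic, but our criterion covers only the isoclinic ones. A
group with several slopes splits, up to isogeny, only over the perfect closure,
so its descent datum also has an inseparable part. We do not know how to measure
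that part by invariants as concrete as the numbers $u_n$. Unipotent commutative
groups of dimension greater than one over imperfect fields are not covered either.

\subsection{Convergence of isomorphisms}
By Lemma~\ref{lem:trivconv}, every formal isomorphism between convergent pure
groups converges. This fails for the additive group, which has divergent
automorphisms. We do not know whether it holds for all $p$-divisible formal
groups.

\end{document}
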